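\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ideg}{ideg}
\DeclareMathOperator{\val}{val}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\bA{\mathbb{A}}
\def\bG{\mathbb{G}}

\begin{document}
\title[Semistable reduction]{A short proof of semistable reduction for $G$-bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

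\begin{abstract}
We give a short proof of the semistable reduction theorem for principal bundles on a curve. It rests on one rescaling in an explicit family of bundles, and it is the same for all reductive groups and all characteristics.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the following result.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of any characteristic, $C$ a smooth projective curve and $G$ a connected reductive group over $k$. Let $R\supset k$ be a complete discrete valuation ring with fraction field $K$, and let $\cG_K$ be a semistable $G$-bundle on $C_K$.

Then there is a finite extension $K'$ of $K$, with valuation ring $R'$, such that $\cG_{K'}$ is the generic fiber of a $G$-bundle on $C_{R'}$ whose special fiber is semistable.
\end{theorem}

For vector bundles this is Langton's theorem \cite{Langton}. It is due to Faltings \cite{Faltings} and to Balaji and Seshadri \cite{BS} in characteristic $0$, and to Balaji and Parameswaran \cite{BP} in large characteristic; see also \cite{GLSS}. Heinloth \cite{H1} proved it for semisimple $G$, assuming either explicit bounds on the characteristic or Behrend's conjecture that the canonical reduction of a bundle is infinitesimally rigid. In \cite{H2} he improved the bounds and showed that the conjecture can fail. As I recall, the addendum \cite{H3} treats the remaining characteristics. I have not been able to consult it, and I do not claim that the statement of Theorem \ref{main} is new.

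The closest argument to ours is that of Alper, Halpern-Leistner and Heinloth (\cite{AHH}, Theorem B). They prove semistable reduction for stacks with a $\Theta$-stratification, using a local structure theorem to obtain $\bG_m$-equivariant charts. Their strata have to be embedded, and for $G$-bundles this amounts to Behrend's conjecture again.

Our proof has three steps.
\begin{enumerate}
\item Among the bundles on $C$ in the closure of $\cG_K$, choose a least unstable one, $\cG_0$. Since we work in a closed set, we may take $\cG_0$ to be induced from the Levi quotient of its canonical reduction.
\item Reglue $\cG_0$ at one point of $C$ by a product of root elements. This gives a versal family with an action of $\bG_m$. Delete some coordinates of negative weight, so that $\cG_0$ no longer recurs in the negative directions. The family remains flat over the moduli stack.
\item Show by a degree count that all negative directions are less unstable than $\cG_0$.
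\end{enumerate}
By flatness $\cG_K$ occurs in the family. If $\cG_0$ is unstable, one rescaling makes $\cG_K$ specialize to a negative direction, which contradicts the choice of $\cG_0$.

Several of these ideas are borrowed. Heinloth \cite{H1}, following Langton, conjugates by a central cocharacter of the Levi subgroup until a non-split bundle for the opposite parabolic appears, and studies its degeneration over $\bA^1$. The idea of rescaling in an equivariant chart comes from \cite{AHH}. Cutting a chart transversally to an orbit is the usual construction of minimal presentations of stacks (see \cite{Alper}), and the degree count is the usual proof that instability is semicontinuous.

The simplification comes from asking for a chart that is only \emph{flat}. Such a chart can always be made transversal to the orbit of $\cG_0$, and the third step then concerns only $k$-points. So infinitesimal deformations of the canonical reduction play no role. The induction on cocycles, the case distinctions and the affine Grassmannian of \cite{H1} are not needed, and neither are the stratification and the local structure theorem of \cite{AHH}. Besides standard facts on stacks and algebraic groups we use two results: Behrend's theorem on the canonical reduction over $k$, and the generic triviality of $G$-bundles on curves.

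\begin{notation}
We may assume $C$ connected. A lower index denotes base change or the fiber of a family. A finite extension of $R$ is its integral closure in a finite extension of $K$; this is again a complete discrete valuation ring. Lie algebras are denoted by gothic letters.

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. The letters $P,Q$ denote parabolic subgroups containing $B$, possibly equal to $G$. Given $P$, we write $L\supset T$ for its Levi subgroup, $P^-$ for the opposite parabolic, and $U,U^-$ for the unipotent radicals. We choose $\lambda:\bG_m\to T$ such that $\langle\alpha,\lambda\rangle$ is positive, zero or negative according as $\alpha$ is a root of $U$, $L$ or $U^-$. Thus $\lambda$ is central in $L$.

The stack $\Bun_G$ of $G$-bundles on $C$ is algebraic and smooth over $k$, with affine diagonal. Its tangent space at $\cG$ is $H^1(C,\cG\times^G\mathfrak g)$.
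\end{notation}

\section{Stability and the canonical reduction}

\begin{definition}
The \emph{degree} of a reduction $\cQ$ of a $G$-bundle $\cG$ to $Q$ is $\deg(\cQ\times^Q\mathfrak q)$. The \emph{degree of instability} $\ideg\cG\geq 0$ is the supremum of these degrees over all $Q$ and $\cQ$. The bundle is \emph{semistable} if $\ideg\cG=0$. Over other fields these notions refer to the algebraic closure.
\end{definition}

This agrees with Ramanathan's definition by dominant characters, used in \cite{H1}. Indeed, $\det\mathfrak q$ is dominant, and every dominant character of $Q$ that is trivial on the center of $G$ is a non-negative rational combination of the characters $\det\mathfrak p$ of the maximal parabolics $P\supset Q$.

A reduction to $Q$ is a section $\sigma$ of the flag bundle $\cG/Q\to C$. Let $\omega$ be the relative canonical bundle of $\cG/Q\to C$. Its inverse is ample on the fibers. Since $\cG\times^G\mathfrak g$ has degree $0$, we have
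\begin{equation}\label{omega}
\deg(\cQ\times^Q\mathfrak q)=-\deg(\cQ\times^Q\mathfrak g/\mathfrak q)=\deg\sigma^*\omega .
\end{equation}

\begin{theorem}[Behrend \cite{Behrend}, Lemma 4.3 and Theorem 7.3]\label{behrend}
For a $G$-bundle $\cG$ on $C$ the number $\ideg\cG$ is finite. There is a unique pair consisting of a parabolic $P$ and a reduction $\cP$ of $\cG$ to $P$, the \emph{canonical reduction}, such that
\begin{enumerate}
\item the Levi quotient $\cL=\cP/U$ is semistable, and
\item $\deg(\cP\times^P\mathfrak q/\mathfrak p)<0$ for all $Q\supsetneq P$.
\end{enumerate}
Its degree is $\ideg\cG$. Every reduction $\cQ$ of degree $\ideg\cG$ satisfies $Q\subset P$ and $\cQ\times^QP=\cP$.
\end{theorem}

This holds in every characteristic; another proof is given in \cite{Schieder}. The two conditions and the degree of $\cP$ depend only on $\cL$. Hence:

\begin{corollary}\label{graded}
The canonical reduction of $\cL\times^LG$ is $\cL\times^LP$, and $\ideg(\cL\times^LG)=\ideg\cG$.
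\end{corollary}

\section{First step: Find a limit of $\cG_K$}

Let $\pi$ be a uniformizer and $\kappa$ the residue field of $R$. Let $\xi$ be the point of $\Bun_{G,R}$ defined by $\cG_K$. We call a $G$-bundle on $C_{\bar\kappa}$ a \emph{limit} if the point it defines in the special fiber of $\Bun_{G,R}$ lies in the closure of $\xi$. For example, the special fiber of a model of $\cG_K$ over a finite extension of $R$ is a limit. The converse follows from a standard curve selection argument.

\begin{lemma}\label{lift}
Let $W$ be an $R$-scheme of finite type and $f:W\to\Bun_{G,R}$ a flat morphism. Let $w$ be a closed point of $W_\kappa$ such that $f(w)$ lies in the closure of $\xi$. Then there are a finite extension $R'$ and a point $x\in W(R')$ which specializes to $w$ and satisfies $f(x)_{K'}\cong\cG_{K'}$.
\end{lemma}
\begin{proof}
As $f$ is open, $w$ lies in the closure of $f^{-1}(\xi)$. This set is the image of the finite type $K$-scheme $J=W\times_{\Bun_{G,R}}\Spec K$, so it is constructible. Hence it contains an irreducible locally closed set $Z$ with $w\in\overline Z-Z$.

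Let $S$ be the local ring at $w$ of the reduced scheme $\overline Z$, and let $0\neq h\in S$ vanish on $\overline Z-Z$. Take a prime $\mathfrak n\subset S$ maximal among those not containing $h$. It is a point of $Z$, so $\pi\notin\mathfrak n$. Since $(S/\mathfrak n)[1/h]$ is a field, $S/\mathfrak n$ has dimension one (\cite{Kaplansky}, Theorem 146). Thus $S/(\mathfrak n,\pi)$ is finite over $\kappa$, and as $R$ is complete, $S/\mathfrak n$ is finite over $R$ (\cite{Matsumura}, Theorem 8.4). The point $\mathfrak n$ lifts to a $K'$-point of $J$ for some finite extension $K'$ of its residue field, and $S\to S/\mathfrak n\subset R'$ defines $x$.
\end{proof}

Applying the lemma to a smooth chart, we see that \emph{it suffices to find a semistable limit}. By Cohen's theorem $R\cong\kappa[[\pi]]$ as a $k$-algebra, $k$ being perfect. By continuity, a limit for the base change of $\cG_K$ to $\bar\kappa((\pi))$ is a limit for $\cG_K$. So we may replace $k$ by $\bar\kappa$ and $R$ by $\bar\kappa[[\pi]]$. \emph{From now on we assume $\kappa=k$.}

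\begin{lemma}\label{limits}
Limits exist. If $\cP$ is a $P$-bundle on $C$ with Levi quotient $\cL$ and $\cP\times^PG$ is a limit, then so is $\cL\times^LG$.
\end{lemma}
\begin{proof}
The automorphisms $q\mapsto\lambda(z)q\lambda(z)^{-1}$ of $P$ extend to a family of endomorphisms indexed by $z\in\bA^1$, whose member at $0$ is the projection onto $L$. Extending the structure group of $\cP$ along this family shows that $\cP\times^PG$ specializes to $\cL\times^LG$. This works over any field, and it proves the second claim.

By the theorems of Tsen, Steinberg and Borel--Springer (\cite{BorelSpringer}, 8.6), a $G$-bundle on a smooth curve over an algebraically closed field is generically trivial. As $G/B$ is projective, $\cG_K$ therefore acquires a reduction to $B$ over a finite extension $K'$. So the closure of $\xi$ contains $\cT\times^TG$ for some $T$-bundle $\cT$ on $C_{K'}$. Now $\cT$ is a tuple of line bundles, so it extends to the regular scheme $C_{R'}$. The special fiber of this extension induces a limit.
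\end{proof}

\section{Second step: Construct a flat chart}

Fix a parabolic $P$ and an $L$-bundle $\cL$ on $C$, and put $\cG_0:=\cL\times^LG$.

\begin{proposition}\label{chart}
There exist a pointed affine variety $(X,o)$ with trivial $\bG_m$-action, representations $V_+$ and $V_-$ of $\bG_m$ with positive and negative weights respectively, and a family $\cE$ of $G$-bundles on $C$ parameterized by
$$W=X\times V_+\times V_-,$$
with fiber $\cG_0$ at $w=(o,0,0)$, such that the following holds.
\begin{enumerate}
\item $\cE_{z\cdot x}\cong\cE_x$ for all $k$-algebras $A$, all $z\in A^\times$ and all $x\in W(A)$.
\item Over $X\times V_+\times 0$ the family has a reduction to $P$, equal to $\cL\times^LP$ at $w$.
\item Over $V_-=o\times 0\times V_-$ it has a reduction to $P^-$, equal to $\cL\times^LP^-$ at $w$, whose Levi quotient is the constant family $\cL$.
\item The morphism $W\to\Bun_G$ is flat near $w$.
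\item $\cE_y\not\cong\cG_0$ for all $y\in V_-(k)$ with $y\neq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{A smooth chart satisfying (1)--(3).} Take a smooth morphism $X\to\Bun_L$ with $X$ affine, given by a family $\cL_X$ with fiber $\cL$ at $o$. Fix $p\in C(k)$ and a local parameter $t$ at $p$. Replacing $X$ by an affine \'etale neighborhood of $o$, we can trivialize $\cL_X$ on $p\times X$. As $L$ is smooth, the trivialization extends to $\Spec k[X][[t]]$.

Let $\cN:=\cL\times^L(\mathfrak u\oplus\mathfrak u^-)$ and choose $n>0$ with $H^1(C,\cN(np))=0$. Let $V$ be the vector space with coordinates $v_{\alpha,j}$, where $\alpha$ runs through the roots of $U$ and $U^-$, and $1\leq j\leq n$. Let $z\in\bG_m$ multiply $v_{\alpha,j}$ by $z^{\langle\alpha,\lambda\rangle}$, and write $V=V_+\oplus\widetilde V_-$ according to the sign of the weights. With $u_\alpha:\bG_a\to G$ the root homomorphisms, taken in a fixed order, put
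$$g(v):=\prod_\alpha u_\alpha\Big(\sum_{j=1}^n v_{\alpha,j}\,t^{-j}\Big)\in G\big(k[V]((t))\big).$$
Glue $\cL_X\times^LG$ on $C-p$ to the trivial bundle on the formal disc at $p$ by means of $g(v)$, using the chosen trivialization \cite{BL}. This defines a family $\cE$ over $\widetilde W:=X\times V$, with fiber $\cG_0$ at $w$.

We have $g(z\cdot v)=\lambda(z)g(v)\lambda(z)^{-1}$, and the central element $\lambda(z)$ of $L$ is an automorphism of $\cL_X$. This gives (1). On $V_+$ the element $g(v)$ takes values in $U$, and on $\widetilde V_-$ it takes values in $U^-$. So there the same gluing applies to $\cL_X\times^LP$, respectively $\cL_X\times^LP^-$, and leaves the Levi quotient unchanged. This gives (2) and (3).

The differential of $\widetilde W\to\Bun_G$ at $w$ is a map
$$T_oX\oplus V\longrightarrow H^1(C,\cL\times^L\mathfrak l)\oplus H^1(C,\cN).$$
It sends $T_oX$ onto the first summand. On $V=H^0(C,\cN(np)/\cN)$ it is, up to sign, the boundary map to $H^1(C,\cN)$, which is onto by the choice of $n$. So $\widetilde W\to\Bun_G$ is smooth on an open neighborhood $W^\circ$ of $w$.

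\emph{Deleting coordinates.} The classifying stack of $\Aut(\cG_0)$ is a locally closed substack of $\Bun_G$, the residual gerbe of $\cG_0$ (see \cite{LMB}, \S 11, or \cite{Alper}). Let $O\subset\widetilde W$ be its preimage. Its $k$-points are the $x$ with $\cE_x\cong\cG_0$. The fiber $I$ of $W^\circ\to\Bun_G$ over $\cG_0:\Spec k\to\Bun_G$ is smooth. It is an $\Aut(\cG_0)$-torsor over $O\cap W^\circ$, hence faithfully flat over it. Therefore $O$ is regular at $w$.

Put $D:=T_wO\cap\widetilde V_-$. Among the coordinates of $\widetilde V_-$ choose $\ell_1,\dots,\ell_r$ which restrict to a basis of $D^*$. Let $V_-\subset\widetilde V_-$ be the subspace where they vanish. It is $\bG_m$-stable, and properties (1)--(3) pass to $W:=X\times V_+\times V_-$.

The $\ell_i$ have independent differentials on $T_wO$, so they form a regular sequence on $O$ at $w$. By flatness they form a regular sequence on the fiber $I$ at the points above $w$. Now a flat morphism of finite type remains flat after cutting by a sequence that is regular on the fiber (\cite{Matsumura}, Corollary to Theorem 22.5, applied after base change to a smooth chart of $\Bun_G$). This gives (4).

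Finally, the tangent space of $O\cap V_-$ at $w$ is $D\cap V_-=0$, so $w$ is an isolated point of $O\cap V_-$. If this scheme contained a point $y\neq0$, then by (1) it would contain the orbit of $y$, which has $w$ in its closure. This gives (5).
\end{proof}

\begin{remark}
If $\Aut(\cG_0)$ is smooth, then so is $I\to O$, and the chart $W$ is even smooth near $w$. But $\Aut(\cG_0)$ can be non-reduced, as in the counterexample to Behrend's conjecture in \cite{H2}. This is why we ask only for flatness.
\end{remark}

\section{Third step: Show that the negative directions are less unstable}

We keep the notation of Proposition \ref{chart}.

\begin{proposition}\label{less}
Suppose that $\cL\times^LP$ is the canonical reduction of $\cG_0$, and let $d$ be its degree. Then $\ideg\cE_y<d$ for all $y\in V_-(k)$ with $y\neq0$.
\end{proposition}

\begin{proof}
Suppose that $\cE_y$ has a reduction to some $Q$ of degree $e\geq d$. We show that $\cE_y\cong\cG_0$, contrary to property (5).

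The map $z\mapsto z^{-1}\cdot y$ extends to $\bA^1\to V_-$, sending $0$ to $w$. Let $\cE'$ be the pullback of $\cE$ to $C\times\bA^1$, and let $\cP^-$ be its reduction to $P^-$ given by (3). By (1), $\cE'$ is the constant family $\cE_y$ over $\bG_m$. So the given reduction defines a section of $\cE'/Q$ over $C\times\bG_m$. Let $\Gamma\subset\cE'/Q$ be the closure of its image.

The integral surface $\Gamma$ is flat over $\bA^1$. It is projective and birational over the smooth surface $C\times\bA^1$, so it maps isomorphically to it outside finitely many points. The cycle of the fiber $\Gamma_0$ is therefore $\sigma(C)+F$, where $\sigma$ is a section of $\cG_0/Q\to C$ and $F$ is an effective $1$-cycle contained in fibers of this map. The degree of $\omega$ is the same on all fibers of $\Gamma\to\bA^1$, so \eqref{omega} gives
$$d\;\leq\; e\;=\;\deg\sigma^*\omega+\omega\cdot F\;\leq\; d+\omega\cdot F .$$
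But $\omega\cdot F<0$ unless $F=0$. Hence $F=0$ and $\deg\sigma^*\omega=d$. In particular $\Gamma\to C\times\bA^1$ is finite and birational, so it is an isomorphism.

Thus $\cE'$ has a reduction to $Q$ whose fiber at $0$ has the maximal degree $d$. By Theorem \ref{behrend} we have $Q\subset P$, and the induced reduction $\cP$ of $\cE'$ to $P$ equals $\cL\times^LP$ at $0$. So along $C\times 0$ the pair $(\cP,\cP^-)$ takes values in the open orbit $G/L\subset G/P\times G/P^-$. As $C$ is proper, the same is true along $C\times z$ for some $z\in k^\times$. Then $\cP_z\cap\cP^-_z$ is a reduction of $\cP_z^-$ to $L$, and it maps isomorphically to the Levi quotient $\cP^-_z/U^-\cong\cL$. Therefore $\cE_y\cong\cE'_z\cong\cL\times^LG=\cG_0$.
\end{proof}

\section{Conclusion}

We can now prove Theorem \ref{main}. By Lemma \ref{limits} there is a limit, and we choose one whose degree of instability $d$ is minimal. We have to show that $d=0$, so suppose that $d>0$.

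Let $P$ be the parabolic and $\cL$ the Levi quotient of its canonical reduction. By Lemma \ref{limits} and Corollary \ref{graded}, the bundle $\cG_0=\cL\times^LG$ is also a limit, and its canonical reduction is $\cL\times^LP$, of degree $d$. Take the chart $W$ of Proposition \ref{chart}. By property (4), Lemma \ref{lift} applies to a neighborhood of $w$ in $W_R$. It gives a finite extension $R'$ and a point
$$x=(x_0,v_+,v_-)\in W(R')$$
which specializes to $w$, such that $\cE_x$ has generic fiber $\cG_{K'}$.

If $v_-$ were zero, then by (2) the bundle $\cE_x$ would have a reduction to $P$, of degree $d>0$ on the special fiber and hence on the generic fiber. Since $\cG_K$ is semistable, we conclude that $v_-\neq0$.

Let $a_i$ be the coordinates of $v_-$, and let $-m_i<0$ be their weights. The $a_i$ lie in the maximal ideal of $R'$ and are not all zero. So after a further finite extension there is a $z\in R'$ with
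$$\val(z)=\min_i\frac{\val(a_i)}{m_i}>0 .$$
Then $z\cdot v_+$ is integral with reduction $0$, and $z\cdot v_-=(z^{-m_i}a_i)_i$ is integral with reduction $y\neq0$. Thus $z\cdot x$ is an $R'$-point of $W$ specializing to $(o,0,y)$. By (1) the generic fiber of $\cE_{z\cdot x}$ is still $\cG_{K'}$, so $\cE_y$ is a limit. Proposition \ref{less} gives $\ideg\cE_y<d$, which contradicts the minimality of $d$. \qed

\end{document}
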